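# High-action orbits of superlinear Hamiltonians on every closed manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbondandolo and Figalli proved that complete Tonelli systems, and complete superlinear Hamiltonian systems with coercive action integrand, have one-periodic orbits of arbitrarily large action when the configuration space has finite fundamental group. We prove this for every closed manifold of positive dimension. For general conormal boundary conditions we weaken their topological hypothesis, and we remove the coercivity hypothesis for almost every length of the time interval. An explicit example shows that "almost every" cannot be replaced by "every".

## 1. Introduction

Let $M$ be a closed connected Riemannian manifold of dimension $n\ge1$, and let $H\in C^2([0,1]\times T^*M)$. Consider the following conditions from [AF], with limits uniform in $(t,q)$.

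* **(H1)** $p\cdot\partial_pH-H\to+\infty$ as $|p|\to\infty$.
* **(H2)** $H/|p|\to+\infty$ as $|p|\to\infty$.
* **(H3)** Every solution of Hamilton's equations extends to $[0,1]$.

The Fenchel dual of a Tonelli Lagrangian with complete flow satisfies all three, and the Lagrangian and Hamiltonian actions of its orbits agree.

Let $Q\subset M\times M$ be a nonempty closed submanifold. Let $P_Q$ be the space of continuous paths $\gamma:[0,1]\to M$ with $(\gamma(0),\gamma(1))\in Q$, and let $P$ be a nonempty union of its components. A *$T$-solution in $P$* is an orbit $x=(q,p):[0,T]\to T^*M$ such that
$$(x(0),-x(T))\in N^*Q,\qquad q(T\,\cdot)\in P .$$
Its action is $\mathbb A(x)=\int_0^T(p\cdot\dot q-H)\,dt$. When $Q$ is the diagonal, the boundary condition is $x(0)=x(T)$ and $P_Q$ is the free loop space $\Lambda M$. We write $\Lambda_0M$ for the component of contractible loops.

### Previous results

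Assume (H1)–(H3). Abbondandolo and Figalli [AF, Theorem 6.3] proved that the number of $1$-solutions exceeds the $\mathbb Z_2$-cuplength of $P_Q$. They also proved that the actions are unbounded if $H_k(P_Q;\mathbb Z_2)\neq0$ for infinitely many $k$. Their Theorem 2.1 is the version for Tonelli Lagrangians, with integer coefficients and Morse index estimates. They deduce the existence of contractible one-periodic orbits with diverging action when $\pi_1(M)$ is finite. This extends theorems of Benci [Be] and Cieliebak [Ci] for systems of quadratic growth. The Floer homology computation in [APS] likewise reduces existence to the homology of $P_Q$.

For arbitrary $M$, the solutions of the Lagrangian Conley conjecture [Lu, Ma] give infinitely many periodic orbits, but their periods may be unbounded. See [He] for Hamiltonians that are quadratic at infinity.

For a fixed period there are two further classical tools in the convex case. One can minimize in each free homotopy class, if $\pi_1(M)$ has infinitely many conjugacy classes. One can also use the Lusternik–Schnirelmann category of $\Lambda_0M$ [FH, FTV], if $M$ is not aspherical. Neither covers an aspherical manifold whose fundamental group has finitely many conjugacy classes. To my knowledge it is open whether such manifolds exist, and no fixed-period theorem valid for all $M$ was known, even for Tonelli Lagrangians.

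### New results

**Theorem A.** *Let $M$ be any closed connected manifold of positive dimension, and let $H$ satisfy (H1)–(H3). Then there are orbits $x_k$ with $x_k(0)=x_k(1)$ and $\mathbb A(x_k)\to+\infty$. If $M$ is not aspherical, they can be chosen contractible. If only (H2) and (H3) hold, the same is true on $[0,T]$ for almost every $T\in(0,1]$.*

In particular, every time-periodic Tonelli Lagrangian with complete flow, on any such $M$, has infinitely many orbits of the basic period. Also, by rescaling time, every autonomous superlinear $H\in C^2(T^*M)$ has $T$-periodic orbits of unbounded action for almost every $T>0$.

The geodesic flow of a flat torus shows that neither contractibility nor divergence of the Morse index can be required for all $M$. We make no claims about indices.

For general $Q$, let $P^\ell\subset P$ be the compact set of $\ell$-Lipschitz paths, which is empty for $\ell<0$. Call $P$ **tame** if for every $\ell\in\mathbb R$ there is $\ell'\ge\ell$ such that
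$$H_*(P,P^\ell;\mathcal L)\longrightarrow H_*(P,P^{\ell'};\mathcal L)$$
is zero for every local system $\mathcal L$ of abelian groups on $P$. Otherwise call $P$ **wild**. By Lemma 2.2, $P$ is wild if it has infinitely many components, or nonzero homology in infinitely many degrees with any local coefficients.

Let $\operatorname{cl}(P)$ be the supremum of the $k\ge0$ for which
$$\alpha\cap(\omega_1\cup\dots\cup\omega_k)\ne0$$
for some homology class $\alpha$ and some positive-degree cohomology classes $\omega_i$ of $P$, each with arbitrary local coefficients. It is at least the cuplength over every field.

**Theorem B.** *Let $H$ satisfy (H2) and (H3). For almost every $T\in(0,1]$, and for every $T\in(0,1]$ if (H1) also holds:*

* *(a) there are at least $\operatorname{cl}(P)+1$ $T$-solutions in $P$;*
* *(b) if $P$ is wild, their actions are not bounded above.*

This contains [AF, Theorem 6.3]. Theorem A follows from it and from the next result.

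**Theorem C.** *The space $\Lambda M$ is always wild. If $M$ is not aspherical, then $\Lambda_0M$ is wild.*

Finally, exceptional times do occur in Theorem B. In particular, [AF, Theorem 6.3] is false without (H1).

**Theorem D.** *Let $M=\mathbb R^2/(\mathbb Z\times\sqrt2\,\mathbb Z)$ and $\varepsilon_0>0$. There is a smooth $H$ satisfying (H3) and $\bigl|H-\frac12|p|^2\bigr|\le\varepsilon_0$ which has no orbit with $q(0)=q(1)=0$ in $M$.*

The proof of Theorem B uses broken-trajectory generating functions in the spirit of [Ch, LS, Go], the truncation and completeness argument of [AF], and Struwe's monotonicity trick [St, Je]. The aspherical case of Theorem C rests on a group-theoretic result, Proposition 3.3.

## 2. Polygons and tame path spaces

The hypotheses of Theorems A–C do not depend on the metric. We embed $M$ in $\mathbb R^d$, use the induced metric, and identify $T^*M$ with $TM\subset\mathbb R^d\times\mathbb R^d$. Put $B_r=\{(q,p):|p|\le r\}$.

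Let $\Pi_q$ be the orthogonal projection onto $T_qM$, and let $\mathrm{II}$ be the second fundamental form. For $p\in T_qM$ and $\Delta\in\mathbb R^d$, define $\Theta(p,\Delta)\in T_qM$ by
$$\langle\Theta(p,\Delta),\xi\rangle=\langle \mathrm{II}(\xi,p),\Delta\rangle .$$
Fix a small $\rho>0$, with $2\rho$ below the injectivity radius, such that the following holds. If $q,q'\in M$ and $\Delta=q'-q$ has $|\Delta|<\rho$, then $q'$ is determined by $q$ and $\Pi_q\Delta$, and
$$\|\Pi_q-\Pi_{q'}\|\le\tfrac1{10},\quad |\Pi_q\Delta|\ge\tfrac9{10}|\Delta|,\quad |\Theta(p,\Delta)|\le\tfrac1{10}|p|,\quad \operatorname{dist}(q,q')\le2|\Delta|. \tag{1}$$

Consider $\mathbf q=(q_0,\dots,q_N)\in M^{N+1}$ with $(q_0,q_N)\in Q$ and $|\Delta_j|<\rho$, where $\Delta_j=q_{j+1}-q_j$. Put $d_j=\operatorname{dist}(q_j,q_{j+1})$ and $\operatorname{len}\mathbf q=\sum d_j$. Let $\iota(\mathbf q)\in P_Q$ be the geodesic polygon that traverses its $j$-th edge at constant speed in time $(d_j+1/N)/(\operatorname{len}\mathbf q+1)$. The map $\iota$ is continuous, and $\iota(\mathbf q)$ is $(\operatorname{len}\mathbf q+1)$-Lipschitz.

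Let $X=X_N$ be the manifold of those $\mathbf q$ with $\iota(\mathbf q)\in P$. For $\rho'<\rho$, the subset of $X$ where all $|\Delta_j|\le\rho'$ is compact.

**Lemma 2.1.** *Let $K\subset P$ be compact. For all large $k$ and all $N\ge k$, the formula*
$$\kappa(\gamma)=\bigl(\gamma(\min\{j/k,1\})\bigr)_{j=0}^N$$
*defines a map $\kappa:K\to X_N$. The map $\iota\kappa$ is homotopic to the inclusion, by a homotopy that keeps $K\cap P^\ell$ inside $P^{\ell+1}$ for every $\ell$. Moreover, every class in $H_*(P,P^{\ell_0};\mathcal L)$ comes from $H_*(P^{\ell_1},P^{\ell_0};\mathcal L)$ for some $\ell_1$.*

*Proof.* By equicontinuity, the arcs $\gamma|_{[j/k,(j+1)/k]}$ with $\gamma\in K$ have diameter less than $\rho$ for large $k$. Replace a growing initial portion of each arc by the constant-speed minimizing geodesic with the same endpoints. This homotopy does not increase Lipschitz constants, and it ends in $P^{\rho k}$. Applied to the support of a relative cycle, it proves the last assertion.

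Next, interpolate linearly between the edge durations $(1/k,\dots,1/k,0,\dots,0)$ and those used by $\iota$. The speed on each edge stays at most the larger of its initial and final values. ∎

Consequently each inclusion $P^\ell\to P$ factors, up to homotopy, through a finite complex, namely a compact subpolyhedron of some $X_N$.

Recall that a group $\Gamma$ has type $FP_\infty$ if $\mathbb Z$ has a resolution by finitely generated projective $\mathbb Z\Gamma$-modules.

**Lemma 2.2.** *Suppose that $P$ is tame.*

1. *$P$ has finitely many components, and there is $r$ with $H_i(P;\mathcal L)=0$ for all $i>r$ and all $\mathcal L$.*
2. *The fundamental group of each aspherical component of $P$ has type $FP_\infty$.*

*Proof.* Apply tameness to $P^{-1}=\emptyset$. This gives $\ell$ such that $H_*(P^\ell;\mathcal L)\to H_*(P;\mathcal L)$ is onto for all $\mathcal L$. Factoring through a finite complex proves part 1.

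For part 2 we argue as in Brown's finiteness criterion [Br]. Components of $P$ are tame, so assume that $P$ is a $K(\Gamma,1)$. By the Bieri–Eckmann criterion [Bi, Theorem 1.3], it suffices to show that
$$H_i\Bigl(P;\prod_I\mathbb Z\Gamma\Bigr)\longrightarrow\prod_IH_i(P;\mathbb Z\Gamma)$$
is bijective for all $i$ and all index sets $I$. It is onto, because the target is $0$ for $i>0$ and $\prod_I\mathbb Z$ for $i=0$.

Let $\alpha$ lie in the kernel, and lift it to $\alpha'\in H_i(P^\ell;\prod_I\mathbb Z\Gamma)$. Each coordinate of $\alpha'$ is the boundary of a class in $H_{i+1}(P,P^\ell;\mathbb Z\Gamma)$. By tameness, all these coordinates vanish in a single $P^{\ell'}$. Factor $P^{\ell'}\to P$ through a finite complex $Y$. The homology of $Y$ commutes with products of coefficient systems, so $\alpha'$ vanishes in $Y$. Hence $\alpha=0$. ∎

## 3. Proof of Theorem C

### Non-aspherical manifolds

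The next proposition follows the category argument of Fadell and Husseini [FH]. We give the details because we need a homological conclusion, and because the homology of the universal cover $\widetilde M$ need not be finitely generated.

**Proposition 3.1.** *If there is $r$ with $H_i(\Lambda_0M;\mathcal L)=0$ for all $i>r$ and all $\mathcal L$, then $M$ is aspherical.*

*Proof. Step 1: $\Lambda_0M$ has finite category.* By [Mi], $\Lambda_0M$ is homotopy equivalent to a countable CW complex. Let $C_*$ be the cellular chain complex of its universal cover, and put $B=\operatorname{coker}(C_{r+1}\to C_r)$. By hypothesis, $C_{*\ge r}$ is a free resolution of $B$ over the group ring, and $\operatorname{Tor}_1(V,B)=H_{r+1}(\Lambda_0M;V)=0$ for every module $V$.

Thus $B$ is flat. A countably presented flat module has projective dimension at most one [Jn]. Therefore $H^i(\Lambda_0M;\mathcal L)=0$ for $i>r+1$ and all $\mathcal L$.

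By Wall [Wa, Theorem E], a connected complex whose homology and cohomology with all local coefficients vanish above a fixed degree is homotopy equivalent to a finite-dimensional complex. Hence $\Lambda_0M$ is covered by finitely many open sets $U_1,\dots,U_k$, each contractible in $\Lambda_0M$.

*Step 2: so does $\Omega=\Omega\widetilde M$.* View $\Omega$ as the space of contractible loops in $M$ at a base point. Let $h_\theta$, $0\le\theta\le1$, contract $U_i$ to the constant loop at that point. For $\gamma\in U_i\cap\Omega$, put $a_\gamma(\theta)=h_\theta(\gamma)(0)$. The based loops
$$a_\gamma|_{[0,\theta]}*h_\theta(\gamma)*(a_\gamma|_{[0,\theta]})^{-1}$$
deform $\gamma$, up to reparametrization, to $a_\gamma*a_\gamma^{-1}$. This loop contracts canonically, and everything is continuous in $\gamma$.

So each $U_i\cap\Omega$ is contractible in $\Omega$. Hence every product of $k$ positive-degree cohomology classes of $\Omega$ vanishes.

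*Step 3: $\widetilde M$ is contractible.* Let $\mathbb F$ be $\mathbb Q$ or $\mathbb F_p$. The connected cocommutative Hopf algebra $H_*(\Omega;\mathbb F)$ is the directed union of its finitely generated graded Hopf subalgebras $A$, because every element lies in a finite-dimensional graded subcoalgebra.

The graded dual of $A$ is a quotient algebra of $H^*(\Omega;\mathbb F)$. It is also a connected commutative Hopf algebra of finite type over a perfect field. By Borel's theorem [MM, Theorem 7.11], it is a tensor product of algebras $\mathbb F[x_i]/(x_i^{h_i})$ with $2\le h_i\le\infty$. Step 2 gives $\sum(h_i-1)<k$, so $\dim A=\prod h_i\le2^k$. Hence $\dim H_*(\Omega;\mathbb F)\le2^k$.

Let $a$ and $b$ be the top nonzero degrees of $H_*(\widetilde M;\mathbb F)$ and $H_*(\Omega;\mathbb F)$. In the Serre spectral sequence of the path fibration over $\widetilde M$, the term $E^2_{a,b}\ne0$ survives. The total space is contractible, so $a=b=0$.

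Thus $\widetilde M$ is acyclic over every prime field, hence over $\mathbb Z$. Being simply connected, it is contractible. ∎

### Aspherical manifolds

We write $\operatorname{cd}$ for cohomological dimension over $\mathbb Z$. The next lemma is an analogue of Fel'dman's dimension formula for group extensions (see [Bi]).

**Lemma 3.2.** *Let $\Gamma$ be generated by a subgroup $A$ and an element $t$ with $t^{-1}At\subset A$. Suppose that a homomorphism $\deg:\Gamma\to\mathbb Z$ vanishes on $A$ and sends $t$ to $1$. If $A$ has type $FP_\infty$ and $\operatorname{cd}A=r<\infty$, then $\Gamma$ has type $FP_\infty$ and $\operatorname{cd}\Gamma\ge r+1$.*

*Proof.* Consider the ascending HNN extension of $A$ by the endomorphism $a\mapsto t^{-1}at$. Each of its elements has the form $t^iat^{-j}$. If such an element is trivial in $\Gamma$, applying $\deg$ gives $i=j$, and then $a=1$. So $\Gamma$ is this HNN extension.

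Its Bass–Serre tree gives an exact sequence
$$0\to\mathbb Z[\Gamma/A]\to\mathbb Z[\Gamma/A]\to\mathbb Z\to0,$$
with first map $gA\mapsto gA-gtA$. The module $\mathbb Z[\Gamma/A]$ has type $FP_\infty$, so $\Gamma$ does too. For each $\Gamma$-module $V$ we also obtain an exact sequence
$$H^r(A;V)\xrightarrow{\,1-\vartheta\,}H^r(A;V)\longrightarrow H^{r+1}(\Gamma;V).$$
Here $\vartheta^i$ is restriction to $A_i=t^{-i}At^i$, followed by the isomorphism $H^r(A_i;V)\cong H^r(A;V)$ induced by $t^i$.

Since $A_i\cong A$, some $A_i$-module has nonzero cohomology in degree $r$. Coinduce it to an $A$-module $W_i$. By Shapiro's lemma, some $u_i\in H^r(A;W_i)$ restricts nontrivially to $A_i$. Put $W=\prod_{i\ge0} W_i$. The class $u=(u_i)\in H^r(A;W)$ restricts nontrivially to every $A_i$.

Now take $V=\mathbb Z\Gamma\otimes_{\mathbb ZA}W=\bigoplus_{j\in\mathbb Z}V_j$, graded by $\deg$. The module $W$ is an $A$-direct summand of $V_0$. We may therefore regard $u$ as a class in $H^r(A;V_0)$, and $\vartheta^iu\ne0$ for all $i\ge0$.

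Since $A$ has type $FP_\infty$, we have $H^r(A;V)=\bigoplus_jH^r(A;V_j)$, and $\vartheta$ raises $j$ by one. Suppose that $(1-\vartheta)v=u$ for a finite sum $v=\sum v_j$. Comparing degrees gives $v_j=0$ for $j<0$ and $v_j=\vartheta^ju\neq0$ for all $j\ge0$, a contradiction. So $1-\vartheta$ is not onto, and $H^{r+1}(\Gamma;V)\ne0$. ∎

**Proposition 3.3.** *Let $G$ be a nontrivial group with $\operatorname{cd}G\le n<\infty$ and with finitely many conjugacy classes. Then the centralizer of some element is not of type $FP_\infty$.*

*Proof.* The group $G$ is torsion-free. Choose $g\ne1$ and distinct primes $p_1,\dots,p_{n+1}$. The power maps act on the finite set of conjugacy classes. Choose $r\ge1$ such that the $r$-th iterate of every self-map of this set is idempotent, and put
$$m_i=p_i^{\,r},\qquad h=g^{m_1\cdots m_{n+1}}\ne1 .$$
Then $h^{m_i}$ is conjugate to $h$. Choose $t_i$ with $t_iht_i^{-1}=h^{m_i}$, and let $C$ be the centralizer of $h$.

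Elements of $C$ commute with $t_iht_i^{-1}$, so $t_i^{-1}Ct_i\subset C$. Both $t_it_j$ and $t_jt_i$ conjugate $h$ to $h^{m_im_j}$, so $t_j^{-1}t_it_j\in t_iC$. Hence the subgroups $G_0=C$ and $G_j=\langle C,t_1,\dots,t_j\rangle$ satisfy
$$t_j^{-1}G_{j-1}t_j\subset G_{j-1}.$$

The elements $x\in G$ with $xh^ax^{-1}=h^b$ for some nonzero integers $a,b$ form a subgroup containing every $G_j$. Since $h$ has infinite order, $\mu(x)=b/a$ is a well-defined homomorphism from this subgroup to $\mathbb Q^\times$. The $p_j$-adic valuation of $\mu$, divided by $r$, is a homomorphism $G_j\to\mathbb Z$. It vanishes on $G_{j-1}$ and sends $t_j$ to $1$.

If $C$ had type $FP_\infty$, Lemma 3.2 would show inductively that $G_j$ has type $FP_\infty$ and $\operatorname{cd}G_j\ge j$. For $j=n+1$ this contradicts $\operatorname{cd}G_j\le\operatorname{cd}G\le n$. ∎

*Proof of Theorem C.* If $M$ is not aspherical, Lemma 2.2 and Proposition 3.1 show that $\Lambda_0M$ and $\Lambda M$ are wild.

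If $M$ is aspherical, then $G=\pi_1(M)$ has $\operatorname{cd}G\le n$. It is nontrivial because $H_n(M;\mathbb Z_2)\ne0$. The components of $\Lambda M$ correspond to the conjugacy classes of $G$. The evaluation fibration $\Lambda M\to M$ shows that the component of $h$ is aspherical, with fundamental group the centralizer of $h$. By Lemma 2.2, tameness of $\Lambda M$ would contradict Proposition 3.3. ∎

## 4. Generating functions that are monotone in time

Assume (H2) and (H3). After adding a constant, we may assume $H\ge|p|+1$. For each $\lambda\ge0$ choose $A_\lambda\ge\lambda^2/4$ with
$$H\ge\lambda(|p|+1)-A_\lambda .$$
Let $C_0$ be the maximum of $H$ on $[0,1]\times B_2$. We write $\nabla_q$ and $\nabla_p$ for the horizontal and vertical gradients on $TM$.

For each integer $R\ge1$ we now construct a finite-dimensional model. It uses an integer $N=N(R)\ge R$, which is large and independent of $T$.

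### Short segments

Let $0\le s\le t\le1$ with $t-s\le1/N$. Given $(q,y)\in B_{R+3}$, follow the orbit through $(q,y)$ at time $s$ to its value $(q^+,y^+)$ at time $t$. For large $N$ there is a unique $p\in T_qM$ with $\Pi_{q^+}p=y^+$.

The map $(q,y)\mapsto(q,p)$ preserves fibres, is $C^1$ in $(s,t,q,y)$, and is the identity for $s=t$. For large $N$ it therefore has a $C^1$ inverse on $B_{R+2}$. Thus each $(q,p)\in B_{R+2}$ determines an orbit segment on $[s,t]$. We take $N$ so large that the segment projects to a curve of length less than $\rho$, and the norm of its momentum differs from $|p|$ by at most $1$ throughout.

Define
$$F_{s,t}(q,p)=\langle p,q^+-q\rangle-\mathbb A(\text{segment}).$$
For fixed $s$, the first variation formula reads
$$d\mathbb A=\langle y^+,dq^+\rangle-\langle y,dq\rangle-H(t,q^+,y^+)\,dt.$$
Since $\langle p,dq^+\rangle=\langle y^+,dq^+\rangle$, we get
$$dF=\langle dp,q^+-q\rangle+\langle y-p,dq\rangle+H(t,q^+,y^+)\,dt .$$
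A horizontal vector over $\xi$ has $dq=\xi$ and $dp=\mathrm{II}(\xi,p)$. Hence
$$\nabla_pF=\Pi_q(q^+-q),\qquad \nabla_qF=y-p+\Theta(p,q^+-q),\qquad \partial_tF=H(t,q^+,y^+). \tag{2}$$
In particular $F_{s,t}$ is $C^2$. We have $F_{s,s}=0$, and $F_{s,t}\to0$ in $C^1(B_{R+2})$ as $N\to\infty$, uniformly in $s$ and $t$.

### Truncation

For $T\in(0,1]$ put
$$s_j=\min\{j/N,T\},\qquad \tau_j=s_{j+1}-s_j,\qquad F_j=F_{s_j,s_{j+1}}.$$
Then $\sum_{j<N}\tau_j=T$. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,R]$ and to $0$ on $[R+1,\infty)$. Let $\mu_R\ge1$ be the maximum of $H$ on $[0,1]\times B_{R+3}$. Define on $TM$
$$G_j=G_{j,T}=\chi(|p|)F_j+(1-\chi(|p|))\bigl(\tau_j+\tfrac1N\bigr)\mu_R|p|^2 .$$
As $N\to\infty$, the functions $G_j$ tend to $0$ in $C^1(B_{R+1})$, uniformly in $j$ and $T$. We fix $N$ so large that
$$|\nabla_qG_j|\le1\ \text{ on }TM,\qquad|\nabla_pG_j|\le\rho/4\ \text{ on }B_{R+1}. \tag{3}$$
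Integrating the last identity in (2), and using $|p|^2\ge\lambda|p|-A_\lambda$, gives
$$G_j\ge0,\qquad G_j\ge\tau_j(\lambda|p|-A_\lambda),\qquad G_j\le\tau_jC_0\ \text{ on }B_1. \tag{4}$$
The same identity shows that $G_{j,T}$ is nondecreasing in $T$, with $\partial_TG_{j,T}\ge|p|$ for $j/N<T<(j+1)/N$.

### The generating function

Let $m=dN$ and $E=X_N\times\mathbb R^m$. Write a point of $E$ as $z=(\mathbf q,\zeta)$, with $\zeta=(\zeta_0,\dots,\zeta_{N-1})$ and $\zeta_j\in\mathbb R^d$. Put
$$\Pi_j=\Pi_{q_j},\qquad p_j=\Pi_j\zeta_j,\qquad \nu_j=\zeta_j-p_j,\qquad e(z)=\min_j|p_j| .$$
Choose a smooth nondecreasing function $b:[0,\rho^2)\to[0,\infty)$ that vanishes on $[0,\rho^2/4]$ and tends to $\infty$ at $\rho^2$. Define the $C^2$ function
$$S_T(z)=\sum_{j=0}^{N-1}\Bigl(\langle p_j,\Delta_j\rangle-G_j(q_j,p_j)-|\nu_j|^2+b(|\Delta_j|^2)\Bigr).$$
It is nonincreasing in $T$. More precisely,
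$$S_{T-\varepsilon}\ge S_T+\varepsilon e\qquad(0<\varepsilon<T). \tag{5}$$

Give $E$ the product of a complete metric on $X_N$ and the Euclidean metric. Then $S_T$ satisfies the Palais–Smale condition. Indeed,
$$\partial_{\zeta_j}S_T=\Pi_j\Delta_j-\nabla_pG_j-2\nu_j,$$
and the norm of this vector tends to infinity with $|\zeta_j|$, uniformly in $\mathbf q$. So $\zeta$ is bounded along a Palais–Smale sequence. The terms $b(|\Delta_j|^2)$ are then bounded as well, so $\mathbf q$ stays in a compact set.

**Lemma 4.1.** *For every $D>0$ there is $R(D)$ such that the following holds for all $R\ge R(D)$ and all $T$. Each critical point $z$ of $S_T$ with $e(z)\le D$ determines a $T$-solution in $P$ with action $S_T(z)$. Distinct such points determine distinct solutions.*

*Proof.* Put $\beta_j=2b'(|\Delta_j|^2)\ge0$, and define
$$u_j=p_j+\beta_j\Delta_j,\qquad y_j=\Pi_ju_j-\Theta(p_j,\Delta_j)+\nabla_qG_j,\qquad y_j^+=\Pi_{j+1}u_j .$$
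Vary first $\zeta_j$, and then $q_j$ with $p_j$ transported in parallel. The critical point equations are
$$\nu_j=0,\qquad\Pi_j\Delta_j=\nabla_pG_j\quad(0\le j<N),\qquad y_{j-1}^+=y_j\quad(0<j<N), \tag{6}$$
$$\langle y_0,\xi_0\rangle=\langle y^+_{N-1},\xi_1\rangle\quad\text{for all }(\xi_0,\xi_1)\in T_{(q_0,q_N)}Q. \tag{7}$$

If $|p_j|\le R+1$, then (1), (3) and (6) give $|\Delta_j|<\rho/2$, so $\beta_j=0$. If $|p_j|>R+1$, then $\Pi_j\Delta_j$ is a positive multiple of $p_j$. In both cases, with $w_j=|p_j|+\beta_j|\Delta_j|$, we have
$$|\Pi_ju_j|\ge\tfrac9{10}w_j,\qquad |u_j|\le w_j.$$
By (1) and (3), it follows that $|y_j^+|\ge\frac45w_j$ and $|y_j|\ge\frac45w_j-1$. Therefore
$$|p_j|\le2\min\{|y_j|,|y_j^+|\}+2. \tag{8}$$

If $|p_j|<R$, then $G_j=F_j$ near $(q_j,p_j)$. By (2), (6) and the choice of $\rho$, the segment on $[s_j,s_{j+1}]$ determined by $(q_j,p_j)$ ends over $q_{j+1}$. By (2) again, it runs from $(q_j,y_j)$ to $(q_{j+1},y_j^+)$.

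By (H3) and continuity of the flow, there is $W\ge D$, depending only on $D$ and $H$, such that every orbit meeting $B_{D+1}$ stays in $B_W$. Take $R(D)>2W+2$.

Choose $i$ with $|p_i|\le D$, and extend the $i$-th segment to an orbit $x$ on $[0,T]$. This orbit lies in $B_W$. Suppose that $|p_j|<R$ and that the $j$-th segment is part of $x$. Then (6) and (8) give $|p_{j\pm1}|\le2W+2<R$ for the adjacent indices. So the adjacent segments are defined, and by (6) they are also parts of $x$. By induction, all the segments are parts of $x$.

Equation (7) is now the conormal boundary condition. The projection of $x$ is homotopic to $\iota(\mathbf q)$ with fixed endpoints, so $x$ is a $T$-solution in $P$. Moreover,
$$S_T(z)=\sum_j(\langle p_j,\Delta_j\rangle-F_j)=\mathbb A(x).$$
Finally, $x$ determines $(q_j,y_j)=x(s_j)$, hence $p_j$, hence $z$. ∎

**Lemma 4.2.** *If (H1) holds, there is a nondecreasing function $g$ with $g(r)\to\infty$, independent of $R$ and $T$, such that $S_T(z)\ge T\,g(e(z))$ at every critical point $z$.*

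*Proof.* Let $g(r)$ be the minimum of $r^2$ and $\inf_{|p|\ge r-1}(p\cdot\partial_pH-H)$. By (2), $\langle p,\nabla_pF_j\rangle-F_j$ is the action of the segment, so it is at least $\tau_jg(|p|)$.

With $c_j=(\tau_j+1/N)\mu_R$, we have
$$\langle p,\nabla_pG_j\rangle-G_j=\chi\,(\langle p,\nabla_pF_j\rangle-F_j)+(1-\chi)c_j|p|^2+|p|\chi'\,(F_j-c_j|p|^2).$$
The last term is nonnegative, because $\chi'\le0$, $F_j\le\tau_j\mu_R$, and $|p|\ge1$ wherever $\chi'\ne0$. So the left side is at least $\tau_jg(|p|)$. At a critical point, (6) gives $S_T\ge\sum_j(\langle p_j,\nabla_pG_j\rangle-G_j)$, and the claim follows. ∎

## 5. Proof of Theorem B

Fix $\delta\in(0,1)$ and consider $T\in[\delta,1]$. Put $C_1=C_0+2$ and $\bar A(\ell)=A_{2\max\{\ell,0\}/\delta}$.

### Minimax values

Let $\ell_1\ge\max\{\ell_0,0\}$ and $\alpha\in H_*(P^{\ell_1},P^{\ell_0};\mathcal L)$. Set
$$\ell(\alpha)=\inf\{\ell\ge\ell_0:\ \alpha\mapsto0\text{ in }H_*(P,P^\ell;\mathcal L)\}.$$
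Fix $a\in\mathbb R$, requiring $a>\bar A(\ell_0)$ if $P^{\ell_0}\neq\emptyset$. Call $\alpha$ *admissible* if
$$\ell(\alpha)>\max\{\ell_0+1,\ 3(a+C_1)\}.$$

For large $R$, let $\kappa:P^{\ell_1}\to X_N$ be the map of Lemma 2.1 with $k=\lfloor\delta N\rfloor\ge\delta N/2$. Take $\gamma\in P^\ell$ with $0\le\ell\le\ell_1$, and put $\lambda=2\ell/\delta$. For $j<k$, the polygon $\kappa\gamma$ has $|\Delta_j|\le\lambda/N=\lambda\tau_j$, which is at most $\rho/2$ for large $R$. For $j\ge k$ it has $\Delta_j=0$. So (4) gives
$$S_T(\kappa\gamma,\zeta)\le\bar A(\ell)\qquad(\gamma\in P^\ell,\ \zeta\in\mathbb R^m). \tag{9}$$

Also, $S_\delta(\kappa\gamma,\zeta)\to-\infty$ as $|\zeta|\to\infty$, uniformly in $\gamma$. Choose a closed ball $\mathbb D\subset\mathbb R^m$ centred at $0$, of radius greater than $\sqrt N$, with $S_\delta<a$ on $\kappa(P^{\ell_1})\times\partial\mathbb D$. Then for all $T\ge\delta$ we have $S_T<a$ on the compact set
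$$E_0=(\kappa(P^{\ell_0})\times\mathbb D)\cup(\kappa(P^{\ell_1})\times\partial\mathbb D).$$

Pull $\mathcal L$ back to $X$ and $E$ through $\iota$. The homotopy of Lemma 2.1 identifies $(\iota\kappa)^*\mathcal L$ with $\mathcal L|_{P^{\ell_1}}$. Omitting coefficients from the notation, define
$$\hat\alpha=(\kappa\times\mathrm{id})_*(\alpha\times[\mathbb D,\partial\mathbb D])\in H_*(E,E_0).$$
Say that an open set $V\supset E_0$ *carries* $\hat\alpha$ if $\hat\alpha$ maps to $0$ in $H_*(E,V)$. Put
$$c_R(\alpha,T)=\inf\{u\ge a:\ \{S_T<u\}\text{ carries }\hat\alpha\}.$$
This is a nonincreasing function of $T$.

**Lemma 5.1.** *If $\alpha$ is admissible, then for all large $R$ and all $T\in[\delta,1]$,*
$$a<\tfrac13\ell(\alpha)-C_1\le c_R(\alpha,T)\le\bar A(\ell_1).$$

*Proof.* The first inequality is part of admissibility. Define $\sigma:X\to\mathbb R^m$ by
$$\sigma_j=\Pi_j\Delta_j\big/\sqrt{|\Pi_j\Delta_j|^2+N^{-2}} .$$
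Then $|\sigma_j|<1$ and $\langle\sigma_j,\Delta_j\rangle\ge|\Pi_j\Delta_j|-1/N$. By (1) and (4),
$$S_T(\mathbf q,\sigma(\mathbf q))\ge\tfrac13\operatorname{len}\mathbf q-1-C_0 .$$
So the open set $X^u=\{\mathbf q:S_T(\mathbf q,\sigma(\mathbf q))<u\}$ satisfies $\iota(X^u)\subset P^{3(u+C_1)}$. For $u\ge a$ it contains $\kappa(P^{\ell_0})$.

Suppose that $u\ge a$ and that $\{S_T<u\}$ carries $\hat\alpha$. The translation $(\mathbf q,\zeta)\mapsto(\mathbf q,\zeta-\sigma(\mathbf q))$ is a map of pairs
$$(E,\{S_T<u\})\longrightarrow(X,X^u)\times(\mathbb R^m,\mathbb R^m\setminus0).$$
As a map from $(E,E_0)$ to this product pair, it is homotopic to the inclusion through the translations by $-\theta\sigma$, $0\le\theta\le1$. Hence $\kappa_*\alpha\times[\mathbb D,\partial\mathbb D]$ vanishes in the product pair.

The cross product with $[\mathbb D,\partial\mathbb D]$ is an isomorphism, so $\kappa_*\alpha=0$ in $H_*(X,X^u)$. Applying $\iota$ and Lemma 2.1 gives
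$$\ell(\alpha)\le\max\{\ell_0+1,\ 3(u+C_1)\}.$$
Since $\ell(\alpha)>\ell_0+1$, this proves the lower bound. The upper bound now follows from (9) and $c_R(\alpha,T)>a$. ∎

### Deformation

**Lemma 5.2.** *Let $\alpha$ be admissible, $R$ large, $T\in(\delta,1]$, $c=c_R(\alpha,T)$ and $D>0$. Suppose that one of the following holds:*

* *(i) $c_R(\alpha,\cdot)$ is differentiable at $T$, with $|\partial_Tc_R(\alpha,T)|<D$;*
* *(ii) (H1) holds and $\delta g(D)>\bar A(\ell_1)$.*

*Let $K=\{z: dS_T(z)=0,\ S_T(z)=c,\ e(z)\le D\}$. Then $K\ne\emptyset$.*

*Suppose in addition that $K$ is finite, that $\omega$ is a positive-degree cohomology class of $P$ with local coefficients, and that $\alpha\cap\omega$ is admissible for the same $\ell_0,\ell_1,a$. Then $c_R(\alpha\cap\omega,T)<c$.*

*Proof.* We first show that
$$\{S_T<c\}\cup U\ \text{ carries }\hat\alpha\ \text{ for every open }U\supset K. \tag{10}$$

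In case (i), put $V_\varepsilon=\{S_T+\varepsilon e<c+\varepsilon D\}$. For small $\varepsilon>0$ we have $c_R(\alpha,T-\varepsilon)<c+\varepsilon D$, so $V_\varepsilon$ carries $\hat\alpha$ by (5). In case (ii), put $V_\varepsilon=\{S_T<c+\varepsilon D\}$, which also carries $\hat\alpha$.

Let $\Phi_\theta$ be the complete flow of $-\nabla S_T/(1+|\nabla S_T|)$. We claim that $\Phi_1(V_\varepsilon)\subset\{S_T<c\}\cup U$ for small $\varepsilon$. Otherwise there are $\varepsilon_i\to0$ and $z_i\in V_{\varepsilon_i}$ with $\Phi_1z_i\notin U$ and
$$c\le S_T(\Phi_1z_i)\le S_T(z_i)<c+\varepsilon_iD .$$
In case (i), the definition of $V_{\varepsilon_i}$ then forces $e(z_i)<D$.

The integral of the squared speed along the flow line from $z_i$ to $\Phi_1z_i$ is at most $\varepsilon_iD$. Hence the lengths of these flow lines tend to $0$, and the flow lines contain a Palais–Smale sequence. Along a subsequence, $z_i$ and $\Phi_1z_i$ therefore converge to the same critical point $z\notin U$, at level $c$.

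In case (i), $e(z)\le D$ by continuity. In case (ii), the same bound follows from Lemmas 4.2 and 5.1. So $z\in K\subset U$, a contradiction. This proves the claim. Since $\Phi_\theta(E_0)\subset\{S_T<c\}$ for $\theta\ge0$, statement (10) follows.

The set $\{S_T<c\}$ does not carry $\hat\alpha$. If it did, then by compactness of supports so would $\{S_T<u\}$ for some $u\in[a,c)$. Thus (10) implies $K\neq\emptyset$.

If $K$ is finite, take $U$ to be a disjoint union of open balls. The pullback of $\omega$ to $E$ then lifts to $H^*(E,U)$. Put $V=\{S_T<c\}$. By (10) and the relative cap product
$$H_*(E,V\cup U)\otimes H^*(E,U)\to H_*(E,V),$$
the set $V$ carries $\hat\alpha\cap\omega=\pm\widehat{\alpha\cap\omega}$. Compactness of supports gives $c_R(\alpha\cap\omega,T)<c$. ∎

### Conclusion

Let $\alpha_0,\dots,\alpha_r$ be finitely many admissible classes. By Lemma 5.1, the monotone functions $c_R(\alpha_i,\cdot)$ are bounded independently of $R$. Fatou's lemma gives
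$$\int_\delta^1\liminf_{R\to\infty}\sum_{i=0}^r|\partial_Tc_R(\alpha_i,T)|\,dT<\infty .$$
So for almost every $T\in(\delta,1]$ there are a number $D$ and arbitrarily large $R$ such that (i) holds for all the $\alpha_i$. Under (H1), condition (ii) holds for every $T\in(\delta,1]$ and all large $R$, with a fixed $D$.

In either case, choose such an $R\ge R(D)$. By Lemmas 5.2 and 4.1, each $c_R(\alpha_i,T)$ is the action of a $T$-solution in $P$.

*Proof of (a).* Let $r\le\operatorname{cl}(P)$ be a nonnegative integer. Take $\ell_0=-2$ and $a=-C_1-1$. By Lemma 2.1, for some $\ell_1$ there are classes $\alpha_0$ and $\alpha_i=\alpha_{i-1}\cap\omega_i$, $1\le i\le r$, in $H_*(P^{\ell_1})$, with $\deg\omega_i>0$, all nonzero in $P$. They have $\ell(\alpha_i)\ge0$, so they are admissible.

Take $T$ and $R$ as above. If there are infinitely many $T$-solutions in $P$, there is nothing to prove. Otherwise the sets $K$ are finite by Lemma 4.1, and Lemma 5.2 gives
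$$c_R(\alpha_0,T)>\dots>c_R(\alpha_r,T).$$
So there are at least $r+1$ solutions.

*Proof of (b).* By wildness and Lemma 2.1, there are a fixed $\ell_0$ and classes $\alpha^{(i)}\in H_*(P^{\ell_1^{(i)}},P^{\ell_0};\mathcal L_i)$ with $\ell(\alpha^{(i)})\to\infty$. Put $a=\bar A(\ell_0)+1$. Then $\alpha^{(i)}$ is admissible for large $i$.

Apply the argument above to each such class. Outside a null set of times, which is empty under (H1), we obtain a $T$-solution in $P$ with action at least $\ell(\alpha^{(i)})/3-C_1$. These lower bounds tend to infinity.

Finally, let $\delta$ run through $1/2,1/3,\dots$. Only countably many null sets have been discarded, and none under (H1). This proves Theorem B, and with Theorem C it proves Theorem A. ∎

## 6. Proof of Theorem D

Let $\Gamma=\mathbb Z\times\sqrt2\,\mathbb Z$. We may decrease $\varepsilon_0$ whenever needed.

**Reduction to a planar map.** For a smooth function $u(\eta,v)$ that is $1$-periodic in $\eta$, put
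$$H=\tfrac12|p|^2+\tfrac12u\bigl(2q_1+(1-2t)p_1,\ p_2\bigr).$$
Hamilton's equations are
$$\dot q_1=p_1+\tfrac12(1-2t)u_\eta,\qquad\dot p_1=-u_\eta,\qquad\dot q_2=p_2+\tfrac12u_v,\qquad\dot p_2=0 .$$
On the universal cover, $\eta=2q_1+(1-2t)p_1$ and $v=p_2$ are constant along orbits. So the flow is complete. An orbit with $q(0)=0$ has $p(0)=(\eta,v)$ and
$$q(1)=\Psi_u(\eta,v):=(\eta-\tfrac12u_\eta,\ v+\tfrac12u_v).$$
It suffices to find $u$ with $|u|\le\varepsilon_0$ such that the image of $\Psi_u$ misses $\Gamma$.

Use the coordinates $x=\eta+v$ and $y=\eta-v$ in both source and target. Then
$$\Psi_u(x,y)=(x-u_y,\ y-u_x).$$
At a nonzero lattice point $(\eta,v)=(j,\sqrt2k)$ we have
$$|xy|=|j^2-2k^2|\ge1. \tag{11}$$

**A model along one ray.** Choose a smooth $w$ that vanishes on $(-\infty,-1]$ and satisfies $0\le w'<1$ and $w(x)>x$ everywhere. For instance, take $w(x)=\int_{-1}^x(1-\phi)$, where $\phi$ is smooth, $0<\phi\le1$, $\phi=1$ on $(-\infty,-1]$, and $\int_{-1}^\infty\phi<1$.

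Let $\psi$ be smooth and even, nonincreasing on $[0,\infty)$, with $\psi(0)=1$ and support in $[-1,1]$. For $0<\varepsilon\le\varepsilon_0$, set
$$u_\varepsilon=y\,w(x)\,\psi(s),\qquad s=ye^x/\varepsilon .$$
This function is supported in
$$\Sigma_\varepsilon=\{x\ge-1,\ |y|\le\varepsilon e^{-x}\},$$
where $|u_\varepsilon|\le\varepsilon(x+1)e^{-x}\le\varepsilon$. The components of $\Psi_{u_\varepsilon}=(\tilde x,\tilde y)$ are
$$\tilde x=x-w\,(\psi+s\psi'),\qquad\tilde y=y\,(1-w'\psi-w\,s\psi').$$
The last factor is positive, so $\tilde y=0$ forces $y=0$. In that case $\tilde x=x-w(x)<0$. Thus $\Psi_{u_\varepsilon}$ never vanishes.

On $\Sigma_\varepsilon$ we also have $|\tilde x\tilde y|\le C\varepsilon(x+2)^2e^{-x}$, with $C$ depending only on $\psi$. This is less than $1$ if $\varepsilon_0$ is small. By (11),
$$\Psi_{u_\varepsilon}(\Sigma_\varepsilon)\cap\Gamma=\emptyset. \tag{12}$$

**One copy at each lattice point.** For $\lambda=(j,\sqrt2k)\in\Gamma$, put $\varepsilon_k=\varepsilon_0e^{-|k|}$ and
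$$u^\lambda(z)=u_{\varepsilon_k}(\pm(z-\lambda)),\qquad\Sigma^\lambda=\lambda\pm\Sigma_{\varepsilon_k}.$$
The sign is $+$ if $k\ge0$ and $-$ if $k<0$.

For small $\varepsilon_0$ we have $v>-0.6$ and $|y|<1/2$ on $\Sigma_{\varepsilon_k}$. So a bounded set meets $\Sigma^\lambda$ only for bounded $k$, and then only for bounded $j$. The family is therefore locally finite. The same bound on $v$ separates the sets with $k\ge0$ from those with $k<0$.

Suppose that $z\in\Sigma^\lambda\cap\Sigma^{\lambda'}$, where $0\le k\le k'$ and $\mu=\lambda'-\lambda\neq0$. Put $i=k'-k$. Then $|y(\mu)|<1$, so
$$x(\mu)=y(\mu)+2\sqrt2\,i\in[i-1,\ 3i+1].$$
It follows that $x(z-\lambda)\ge i-2$. Therefore
$$|y(\mu)|\le|y(z-\lambda)|+|y(z-\lambda')|\le\varepsilon_0e^{2-i}+\varepsilon_0e^{1-i}.$$
This gives $|x(\mu)y(\mu)|\le2\varepsilon_0(3i+1)e^{2-i}$, which contradicts (11) once $\varepsilon_0$ is small, uniformly in $i$. The case $k,k'<0$ is symmetric. So the closed sets $\Sigma^\lambda$ are pairwise disjoint.

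The sum $u=\sum_\lambda u^\lambda$ is therefore smooth, $1$-periodic in $\eta$, and bounded in absolute value by $\varepsilon_0$. On $\Sigma^\lambda$,
$$\Psi_u(z)=\lambda\pm\Psi_{u_{\varepsilon_k}}(\pm(z-\lambda)),$$
and this point is not in $\Gamma$ by (12). Outside $\bigcup_\lambda\Sigma^\lambda$ the map $\Psi_u$ is the identity, and that region contains no lattice point. So the image of $\Psi_u$ misses $\Gamma$. ∎

Theorem D concerns fixed endpoints. I do not know whether (H1) can be dropped at every time in the periodic problem.

## References

* [AF] A. Abbondandolo, A. Figalli, *High action orbits for Tonelli Lagrangians and superlinear Hamiltonians on compact configuration spaces*, J. Differential Equations 234 (2007), 626–653. Numbering follows arXiv:math/0609633.
* [APS] A. Abbondandolo, A. Portaluri, M. Schwarz, *The homology of path spaces and Floer homology with conormal boundary conditions*, J. Fixed Point Theory Appl. 4 (2008).
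* [Be] V. Benci, *Periodic solutions of Lagrangian systems on a compact manifold*, J. Differential Equations 63 (1986).
* [Bi] R. Bieri, *Homological Dimension of Discrete Groups*, 2nd ed., Queen Mary College Mathematics Notes, 1981.
* [Br] K. S. Brown, *Finiteness properties of groups*, J. Pure Appl. Algebra 44 (1987).
* [Ch] M. Chaperon, *Une idée du type « géodésiques brisées » pour les systèmes hamiltoniens*, C. R. Acad. Sci. Paris 298 (1984).
* [Ci] K. Cieliebak, *Pseudo-holomorphic curves and periodic orbits on cotangent bundles*, J. Math. Pures Appl. 73 (1994).
* [FH] E. Fadell, S. Husseini, *A note on the category of the free loop space*, Proc. Amer. Math. Soc. 107 (1989), 527–536.
* [FTV] Y. Félix, J.-C. Thomas, M. Vigué-Poirrier, *Free loop spaces of finite complexes have infinite category*, Proc. Amer. Math. Soc. 111 (1991), 869–875.
* [Go] C. Golé, *Periodic orbits for Hamiltonian systems in cotangent bundles*, Trans. Amer. Math. Soc. 343 (1994).
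* [He] D. Hein, *The Conley conjecture for the cotangent bundle*, Arch. Math. 96 (2011).
* [Je] L. Jeanjean, *On the existence of bounded Palais–Smale sequences and application to a Landesman–Lazer-type problem set on $\mathbb R^N$*, Proc. Roy. Soc. Edinburgh Sect. A 129 (1999).
* [Jn] C. U. Jensen, *On homological dimensions of rings with countably generated ideals*, Math. Scand. 18 (1966).
* [LS] F. Laudenbach, J.-C. Sikorav, *Persistance d'intersection avec la section nulle au cours d'une isotopie hamiltonienne dans un fibré cotangent*, Invent. Math. 82 (1985).
* [Lu] G. Lu, *The Conley conjecture for Hamiltonian systems on the cotangent bundle and its analogue for Lagrangian systems*, J. Funct. Anal. 256 (2009); corrigendum, 261 (2011).
* [Ma] M. Mazzucchelli, *The Lagrangian Conley conjecture*, Comment. Math. Helv. 86 (2011).
* [Mi] J. Milnor, *On spaces having the homotopy type of a CW-complex*, Trans. Amer. Math. Soc. 90 (1959).
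* [MM] J. Milnor, J. Moore, *On the structure of Hopf algebras*, Ann. of Math. 81 (1965).
* [St] M. Struwe, *Existence of periodic solutions of Hamiltonian systems on almost every energy surface*, Bol. Soc. Brasil. Mat. 20 (1990).
* [Wa] C. T. C. Wall, *Finiteness conditions for CW-complexes*, Ann. of Math. 81 (1965).
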